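\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\Prob}{\operatorname{\mathbf{Pr}}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GT}{\mathcal{G}^{(2)}}
\newcommand{\FT}{\mathcal{F}^{(2)}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EFL}{\mathrm{EFO}^{(2)}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\LS}{\mathrm{LS}}

\begin{document}

\title{Competitive auctions without symmetry:\\ a matroid dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of prior-free auctions under general feasibility constraints rests on the envy-free benchmark, which is defined only after the bidders are assigned to their roles at random. We keep the roles fixed and compete with the benchmark of Hartline and Roughgarden: the revenue of the best Bayesian optimal auction in hindsight, over all i.i.d.\ priors, regular or not. We determine where this is possible.
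\begin{itemize}
\item Matroid environments. Every matroid admits an explicit, polynomial-time, $6.55$-competitive auction. In large markets the ratio drops to $2+\varepsilon$.
\item Limited supply. The optimal ratio is exactly $\lambda+1$, where $\lambda\approx2.43$ is the optimal ratio for digital goods. The large-market ratio $2$ is already optimal in this case.
\item Downward-closed environments. Take any class of environments closed under minors and direct sums. If it contains a single non-matroid, its optimal ratio for $n$ bidders is $(1+o(1))\ln n$. For general downward-closed environments a logarithmic loss remains even when roles are random.
\end{itemize}
The upper bound for matroids comes from a description of what ironing can earn in an arbitrary matroid. It lets us split the benchmark into a part earned by Vickrey auctions and a part that can be learned from a sample.
\end{abstract}

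\section{Introduction}

The purpose of a prior-free auction is to do about as well as a seller who knows the distribution of values. Hartline and Roughgarden~\cite{HR08} turned this purpose into a benchmark: on each bid vector, compete with every auction that is Bayesian optimal for some i.i.d.\ prior. For digital goods this gives the classical fixed-price benchmark. In richer environments the optimal auctions iron, and the benchmark is difficult to analyze. It was therefore replaced by the optimal envy-free revenue~\cite{HY11,DHY15}, against which Chen, Gravin and Lu~\cite{CGL15} obtained small constant ratios for matroid and downward-closed environments.

The replacement has a cost. Envy-freeness is meaningful only for interchangeable bidders, so these guarantees hold on average over a random assignment of bidders to roles. They give no guarantee for a particular matching market or network in which the high values occupy particular positions. We ask in which environments the original benchmark can be met with no symmetry assumption. The answer is: in all matroids, and in no larger class that is closed under minors and direct sums.

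There are $n\ge2$ bidders, and bidder $i$ has a private value $v_i\ge0$ for being served. An \emph{environment} is a public family $\I$ of sets of bidders that can be served together. It is closed under subsets, and we discard bidders who can never be served, so all singletons are feasible. We consider the following settings.
\begin{itemize}
\item Matroid environments. The family $\I$ consists of the independent sets of a matroid. An example is a market in which each bidder wants any one item from a known list.
\item Limited supply. Any set of at most $\ell$ bidders is feasible.
\item Downward-closed environments. The family $\I$ is arbitrary.
\item Permutation environments. Bidders are assigned to the elements of a downward-closed environment uniformly at random.
\end{itemize}

\subsection{Benchmarks and Competitive Analysis}

We write $v_{(1)}\ge v_{(2)}\ge\cdots$ for the sorted bids and $x^+=\max(x,0)$. A deterministic auction is truthful if its allocation is monotone and each winner pays his threshold bid. All our auctions are distributions over such auctions. An auction $\A$ is $\beta$-competitive against a benchmark $f$ if its revenue satisfies $\E[\A(\vals)]\ge f(\vals)/\beta$ for every $\vals$.

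\begin{definition}
Let $\varphi:[0,\infty)\to\mathbb R$ be nondecreasing. A \emph{$\varphi$-auction} rejects all bidders with $\varphi(v_i)\le0$. Among the rest it serves a feasible set maximizing $\sum_i\varphi(v_i)$, breaking ties by a fixed order on sets. Winners pay their thresholds $p_i(\vals)$, and $p_i(\vals)=0$ for losers. Taking suprema over all $\varphi$ and all orders, we put
\[
\G(\vals)=\sup\sum_i p_i(\vals),\qquad \GT(\vals)=\sup\sum_i\min\big(p_i(\vals),v_{(2)}\big).
\]
\end{definition}

For any i.i.d.\ prior with ironed virtual value function $\varphi$, every $\varphi$-auction is Bayesian optimal~\cite{Mye81}. The cap in $\GT$ affects only the highest bidder. It is needed for the usual reason: no truthful auction can compete with a price tailored to one enormous bid. For digital goods, $\GT$ equals $\FT(\vals)=\max_{k\ge2}k\,v_{(k)}$. The optimal ratio against $\FT$ with $k$ bidders is a number $\lambda_k$ that increases to $\lambda=2.428\ldots$~\cite{GHKSW06,CGL14}.

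Hartline and Roughgarden worked with symmetric environments and broke ties uniformly at random. With fixed roles we allow every order, which can only increase the benchmark. Our upper bounds, and the lower bounds of Sections~\ref{sec:dc} and~\ref{sec:perm}, hold under either convention. The lower bounds of Section~\ref{sec:limited} use the freedom to choose the order.

\subsection{Results and Techniques}

The table lists our bounds. The third column refers to $\G$ and allows an additive loss of $O(v_{(1)}/\varepsilon^2)$; the other columns refer to $\GT$. The last column applies to every class of environments that is closed under minors and direct sums and contains a non-matroid.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Matroids & Limited supply & Matroids, large market & Beyond matroids\\
\hline
Upper bound & $6.55$ & $\lambda+1$ & $2+\varepsilon$ & $\ln n+O(\sqrt{\ln n})$\\
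\hline
Lower bound & $\lambda+1$ & $\lambda+1$ & $2$ & $\ln n-O(1)$\\
\hline
\end{tabular}
\end{center}

To our knowledge, no constant ratio was known for general matroids once the benchmark may iron. The upper bound for limited supply is attained by the auction of~\cite{CGL15}, which we show to be optimal for $\GT$. We do not determine the exact constant for general matroids. Nor do we settle the conjecture of~\cite{CGL15} that ratio $\lambda$ is attainable with limited supply against the envy-free benchmark $\EFL$.

Our main structural step concerns ironing, which may change the set of winners in a complicated way. We show that in a matroid its revenue can still be charged to the winners of the VCG auction. Each of them is charged his VCG payment, possibly rounded up to the next point of one common ladder of prices. We learn a ladder on one half of these winners and apply it to the other half. The learning error is bounded by maxima of random walks, and the resulting bound is a linear combination of Vickrey revenues. The pieces are assembled with the following lemma.

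\begin{lemma}[Decomposition lemma~\cite{CGL15}]\label{le:decomp}
Suppose that $f(\vals)\le\sum_j\beta_j\E[\A_j(\vals)]$ for all $\vals$, where the $\A_j$ are truthful auctions and $\beta_j\ge0$. Running $\A_j$ with probability proportional to $\beta_j$ is truthful and $(\sum_j\beta_j)$-competitive against $f$.
\end{lemma}

Our lower bounds use the following standard fact, so they also hold for individually rational auctions that are truthful only in expectation. If a value $V$ is independent of the other bids and $\Prob[V\ge x]\le1/x$ for all $x>0$, then that bidder pays at most $1$ in expectation.

\subsection{Related Work}

Hartline and Roughgarden~\cite{HR09} gave a constant-competitive matroid auction against VCG with the best anonymous reserve. That benchmark accounts for regular priors, which need no ironing. Hartline and Yan~\cite{HY11} and Devanur, Hartline and Yan~\cite{DHY15} showed that reserve prices do not suffice in general, and handled ironing in permutation environments. Roughgarden and Schrijvers~\cite{RS16} learn ironed intervals for matroids from i.i.d.\ samples.

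On the negative side, Karlin, Nguyen and Peres~\cite{KNP13} already showed that a Hartline--Roughgarden benchmark cannot be matched when the seller must choose between two exclusive markets, although a symmetrized version of it can. We extend the obstruction to every non-matroid class, find its exact growth, and show that symmetrization does not remove it in general. Our logarithmic upper bound uses a random price scale, as in the work of Micali and Valiant~\cite{MV08}.

Our matroid auction borrows several ideas. Offering further prices to the efficient winners goes back to Ronen~\cite{Ron01}. Random sampling is due to Goldberg et al.~\cite{GHKSW06}, its analysis by random walks to Feige et al.~\cite{FFHK05}, its penalized version to Balcan et al.~\cite{BBHM08}, and randomly shifted price grids to Goldberg and Hartline~\cite{GH03}. Our ladders are special monotone price vectors in the sense of Leonardi and Roughgarden~\cite{LR12}. Constant-competitive sampling auctions for monotone prices were given in~\cite{BKX12,KLR12}, with ratio $2700$ in~\cite{BKX12}.

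\section{Matroid environments}\label{sec:matroid}

\begin{theorem}\label{th:matroid}
For every matroid environment there is a truthful auction with competitive ratio $4+\frac{11}{3}\ln2<6.55$ against $\GT$. Moreover, for every $\varepsilon\in(0,1]$ there is a truthful auction whose expected revenue is at least
\[
\frac{\G(\vals)}{2+\varepsilon}-\Big\lceil\frac{12}{\varepsilon^2}\Big\rceil\, v_{(1)} .
\]
Both auctions run in polynomial time given an independence oracle.
\end{theorem}

Sort the bidders by decreasing bid, with ties broken by index, and let $W$ be the greedy basis. The \emph{floor} of $i\in W$ is his VCG payment
\[
s_i=\max\{v_j:\ j\notin W,\ W-i+j\in\I\},\qquad\text{where }\max\emptyset=0 .
\]
We write $w_1\ge w_2\ge\cdots$ for the bids in $W$, padded with zeros, and $N(t)=|\{i\in W:v_i\ge t\}|$. The next lemma is standard.

\begin{lemma}\label{le:floor}
Let $i\in W$ and fix the other bids. The bids with which $i$ belongs to the greedy basis form the interval $[s_i,\infty)$ or $(s_i,\infty)$. On this interval neither $W$ nor any floor changes.
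\end{lemma}
\begin{proof}
A basis is the greedy one if and only if no single exchange replaces a member by a bidder earlier in the order. Thus $W$ remains greedy exactly when $i$ precedes every $j\notin W$ with $W-i+j\in\I$. If $i$ belongs to the greedy basis $W'$ for another bid, then $W'-i$ and $W-i$ are both the greedy basis of the contraction by $i$, so $W'=W$. Floors depend only on $W$ and on bids outside $W$.
\end{proof}

Consequently we may offer each $i\in W$ a price computed from $W$, the floors, the other bids and random coins. The allocation is feasible and monotone, and a bidder who accepts pays the larger of his price and his floor. We use this repeatedly without further comment.

\subsection{The revenue of ironing}

\begin{definition}
A \emph{staircase} consists of prices $0=b_0<b_1<\dots<b_K$, with $K\ge0$, and nonempty sets $P_1,\dots,P_K\subseteq W$ such that
\[
b_{k-1}\le s_i<b_k\le v_i\qquad\text{for all } i\in P_k .
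\]
Let $m_k(t)=|\{i\in P_k:s_i<t\}|$. The \emph{profile} of the staircase is the function $m(t)$ equal to $m_k(t)$ on $(b_{k-1},b_k]$ and to $0$ above $b_K$.
\end{definition}

Note that $m(t)\le N(t)$.

\begin{lemma}\label{le:structure}
For every $\varphi$-auction and every $\vals$ there is a staircase whose profile satisfies
\[
\sum_i\min(p_i,c)\le\sum_{i\in W}s_i+\int_0^c m(t)\,dt\qquad\text{for all }c\in[0,\infty].
\]
\end{lemma}
\begin{proof}
Let $X$ be the set served by the $\varphi$-auction, and let $W^+=\{i\in W:\varphi(v_i)>0\}$. The bidders with $\varphi(v_i)>0$ form an initial segment of the order. Hence $X$ and $W^+$ are both bases of maximum $\varphi$-weight in the restriction of the matroid to these bidders. By Brualdi's exchange theorem~\cite{Bru69}, there is a bijection $\pi:X\setminus W^+\to W^+\setminus X$ such that $W^+-\pi(j)+j\in\I$ for each $j$.

Optimality of $W^+$ gives $\varphi(v_j)\le\varphi(v_{\pi(j)})$. The two bases have equal weight, so all these inequalities are equalities. Each such $j$ lies outside $W$. The unique circuit in $W+j$ is contained in $W^++j$ and includes $\pi(j)$. Thus $W-\pi(j)+j\in\I$, and so $v_j\le s_{\pi(j)}$. This has two consequences:
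\begin{gather}
\sum_{j\in X\setminus W}p_j\le\sum_{i\in W\setminus X}s_i,\label{eq:outsiders}\\
\varphi(s_i)\ge\varphi(v_i)\quad\text{for every } i\in W^+\setminus X.\label{eq:dropped}
\end{gather}

It remains to account for $P=\{i\in X\cap W:p_i>s_i\}$. For $i\in P$ consider the interval $J_i=\{t:\varphi(t)^+=\varphi(s_i)^+\}$. We claim that $p_i=\sup J_i$. The bid $s_i$ loses, and the outcome depends on a bid $t$ only through $\varphi(t)^+$. So every bid in $J_i$ loses. A bid $t>\sup J_i$ has $\varphi(t)>\varphi(s_i)^+$, and by Lemma~\ref{le:floor} it leaves $W$ and $s_i$ unchanged. Applying \eqref{eq:dropped} to the new bid vector shows that this bid wins. The claim follows.

If $i,j\in P$ and $p_j<p_i$, then $J_j$ lies entirely below $J_i$, and hence $p_j\le s_i$. Therefore the distinct payments $b_1<\dots<b_K$ in $P$, with the sets $P_k=\{i\in P:p_i=b_k\}$, form a staircase. Its profile is $m(t)=|\{i\in P:s_i<t\le p_i\}|$. It follows that
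\[
\sum_{i\in X\cap W}\min(p_i,c)\le\sum_{i\in X\cap W}s_i+\int_0^c m(t)\,dt .
\]
Adding \eqref{eq:outsiders} completes the proof.
\end{proof}

A step with very few buyers cannot be learned from a sample, so we split the profile in two. Fix an integer $d\ge1$. With $Y_m\sim\mathrm{Binomial}(m,1/2)$, put
\[
r(m)=2\E[\min(Y_m,d)],\qquad \kappa(m)=2\E[(Y_m-d)^+].
\]
Both functions are nondecreasing and vanish at $0$, and $r(m)+\kappa(m)=m$. Let $\HH(\vals)$ be the supremum of $\int_0^\infty\kappa(m(t))\,dt$ over all staircases. By Lemma~\ref{le:structure}, every $\varphi$-auction satisfies
\begin{equation}\label{eq:split}
\sum_i\min(p_i,c)\le\sum_{i\in W}s_i+\int_0^c r(N(t))\,dt+\HH(\vals).
\end{equation}
The first term is the VCG revenue. Terms like the second are handled by Vickrey auctions inside $W$.

\begin{lemma}\label{le:vickrey}
Let $u$ be nondecreasing with $u(0)=u(1)=0$. There is a truthful auction with competitive ratio $\sum_{k\ge2}\frac{u(k)-u(k-1)}{k-1}$ against the benchmark $\int_0^\infty u(N(t))\,dt$, provided the sum is finite.
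\end{lemma}
\begin{proof}
The benchmark equals $\sum_{k\ge2}(u(k)-u(k-1))\,w_k$. For each $k\ge2$ consider the auction that offers every $i\in W$ the $(k-1)$-st highest bid in $W-i$, and makes no offers if $|W|<k$. It earns at least $(k-1)w_k$. Now apply Lemma~\ref{le:decomp}.
\end{proof}

\subsection{The ladder sampling auction}

Fix $\gamma>1$. For $A\subseteq W$ let
\[
n_A(a,b)=|\{i\in A:\ a\le s_i<b\le v_i\}| .
\]
A \emph{ladder} is a finite set $Q$ of positive prices $q_1<\dots<q_L$, called rungs. With $q_0=0$, define
\[
\score_A(Q)=\sum_{l=1}^L q_l\,\big(n_A(q_{l-1},q_l)-d\big)^+ .
\]
The ladder sampling auction $\LS$ works as follows.
\begin{itemize}
\item Draw $U$ uniformly from $[0,1)$ and let $\Gamma=\{\gamma^{U+z}:z\in\mathbb Z\}$. Toss a fair coin for every bidder, and use the coins to split $W$ into $A$ and $B$.
\item Find a ladder $Q_A\subset\Gamma$ maximizing $\score_A$, using only the bids and floors of $A$. Find $Q_B$ in the same way.
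\item Offer each bidder in $B$ the lowest rung of $Q_A$ strictly above his floor, if there is one. Treat the bidders in $A$ likewise, using $Q_B$.
\end{itemize}

No price depends on the bidder's own bid, so $\LS$ is truthful. A maximizer exists and is easy to find. Call the bids and floors of $A$ its data. Delete all rungs that exceed all the data. Raise each remaining rung $q$ to the highest grid point not exceeding the smallest datum that is at least $q$. This preserves all counts, and when two rungs merge the upper one had count zero. So the score does not decrease. Only $2|A|$ candidate rungs remain, and dynamic programming finds the best ladder.

Let $M_k$ be the maximum of a simple symmetric random walk over its first $k$ steps, including the starting point $0$. Put $e(k)=\E[(M_k-d)^+]$. This function is nondecreasing, and $e(0)=e(1)=0$.

\begin{lemma}\label{le:sampling}
For every $\vals$,
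\[
\HH(\vals)\le\frac{\gamma\ln\gamma}{\gamma-1}\,\E[\LS(\vals)]+\frac{2\gamma}{\gamma-1}\int_0^\infty e(N(t))\,dt .
\]
\end{lemma}

The lemma follows by combining two claims. The first says that the scores are large, and the second that they predict the revenue.

\begin{claim}
$\E[\score_A(Q_A)+\score_B(Q_B)]\ge\frac{\gamma-1}{\gamma\ln\gamma}\,\HH(\vals)$.
\end{claim}
\begin{proof}
Fix a staircase. Let $\hat b_k$ be $b_k$ rounded down to $\Gamma$, and let $Q=\{\hat b_1,\dots,\hat b_K\}$. This ladder does not depend on the coins. Given $U$, the expectation of $\score_A(Q)+\score_B(Q)$ is therefore $\sum_l q_l\,\kappa(n_W(q_{l-1},q_l))$.

Suppose that $m_k(\hat b_k)>0$. Then $\hat b_k\in(b_{k-1},b_k]$, so different such $k$ give different rungs. Writing $q_l=\hat b_k$, we have $q_{l-1}\le b_{k-1}$, and hence $n_W(q_{l-1},q_l)\ge m_k(\hat b_k)$. So the conditional expectation is at least $\sum_k\hat b_k\,\kappa(m_k(\hat b_k))$.

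The point $\hat b_k$ has density $1/(t\ln\gamma)$ on $(b_k/\gamma,b_k]$. As $\kappa(m_k(t))$ is nondecreasing in $t$,
\[
\E\big[\hat b_k\,\kappa(m_k(\hat b_k))\big]=\frac1{\ln\gamma}\int_{b_k/\gamma}^{b_k}\kappa(m_k(t))\,dt\ge\frac{1-1/\gamma}{\ln\gamma}\int_0^{b_k}\kappa(m_k(t))\,dt .
\]
Sum over $k$, use the optimality of $Q_A$ and $Q_B$, and take the supremum over staircases.
\end{proof}

\begin{claim}
$\E[\score_A(Q_A)+\score_B(Q_B)]\le\E[\LS(\vals)]+\frac2{\ln\gamma}\int_0^\infty e(N(t))\,dt$.
\end{claim}
\begin{proof}
Let $q_1<\dots<q_L$ be the rungs of $Q_A$. The revenue from $B$ is $\sum_l q_l\,n_B(q_{l-1},q_l)$. Since $(x-d)^+-y\le(x-y-d)^+$ for $y\ge0$, the quantity $\score_A(Q_A)$ exceeds this revenue by at most
\[
\sum_{q\in\Gamma}q\cdot\max_{0\le a<q}\big(n_A(a,q)-n_B(a,q)-d\big)^+ .
\]
Fix $U$ and $q$, and list the bidders $i\in W$ with $s_i<q\le v_i$ by decreasing floor. The list has length at most $N(q)$ and does not depend on the coins. For every $a$, the bidders counted by $n_W(a,q)$ form a prefix of it. So the maximum above has expectation at most $e(N(q))$. Averaging over $U$,
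\[
\E\Big[\sum_{q\in\Gamma}q\,e(N(q))\Big]=\frac1{\ln\gamma}\int_0^\infty e(N(t))\,dt .
\]
The same bound holds with $A$ and $B$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:matroid}]
We show in Appendix~\ref{app:walk} that
\begin{equation}\label{eq:walk}
\sum_{k\ge2}\frac{e(k)-e(k-1)}{k-1}=\frac12\Big(\frac1d+\frac1{d+1}\Big).
\end{equation}
Lemmas~\ref{le:decomp}, \ref{le:vickrey} and~\ref{le:sampling} then give a truthful auction whose ratio against $\HH$ is
\[
\beta(\gamma,d)=\frac{\gamma}{\gamma-1}\Big(\ln\gamma+\frac1d+\frac1{d+1}\Big).
\]

For the first statement take $d=1$, $\gamma=4$ and $c=v_{(2)}$ in \eqref{eq:split}. Here $r(m)=2-2^{1-m}$, and
\[
\int_0^{v_{(2)}}r(N(t))\,dt\le v_{(2)}+\int_0^\infty\big(r(N(t))-1\big)^+dt .
\]
The single-item Vickrey auction is feasible and earns $v_{(2)}$. By Lemma~\ref{le:vickrey}, the last integral is attainable with ratio $\sum_{k\ge2}2^{1-k}/(k-1)=\ln2$. Together with VCG, Lemma~\ref{le:decomp} yields the ratio
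\[
1+1+\ln2+\beta(4,1)=4+\tfrac{11}{3}\ln2 .
\]

For the second statement take $\gamma=1+\varepsilon/3$, $d=\lceil12/\varepsilon^2\rceil$ and $c=\infty$. Since $r\le2d$ and $N(t)=0$ for $t>v_{(1)}$, inequality \eqref{eq:split} gives $\G(\vals)-2d\,v_{(1)}\le\sum_{i\in W}s_i+\HH(\vals)$. The right-hand side is attainable with ratio $1+\beta(\gamma,d)\le1+\gamma+8/(d\varepsilon)\le2+\varepsilon$.
\end{proof}

\section{Limited supply}\label{sec:limited}

With $\ell$ identical units all floors are equal, and the benchmark has a closed form.

\begin{lemma}\label{le:units}
For $2\le\ell<n$, let $g(j)=j\,v_{(j)}+(\ell-j)\,v_{(\ell+1)}$. Then $\GT(\vals)=\max_{2\le j\le\ell}g(j)$, and $\G(\vals)\ge\max_{1\le j\le\ell}g(j)$.
\end{lemma}
\begin{proof}
Every floor equals $s=v_{(\ell+1)}$, so a staircase has at most one step. If it has $j\ge2$ buyers, Lemma~\ref{le:structure} bounds the revenue by $g(j)$. Otherwise the lemma bounds the capped revenue by $v_{(2)}+(\ell-1)s\le g(2)$.

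Conversely, fix $j\le\ell$ and let $b=v_{(j)}$. If $b=s$, then VCG, which is a $\varphi$-auction, earns $g(j)$. If $b>s$, let $\varphi$ equal $-1$, $1$ and $2$ on $[0,s)$, $[s,b)$ and $[b,\infty)$, respectively. Let $T=\{i:v_i\ge b\}$, so $j\le|T|\le\ell$. Break ties in favor of sets with fewer members of $T$. On $\vals$ the auction serves $\ell$ bidders, including all of $T$, and those outside $T$ pay $s$. A member of $T$ who bids below $b$ loses, because at least $\ell$ other bidders bid $s$ or more. So each member of $T$ pays $b$, and the revenue is at least $g(j)$. For $j\ge2$ no payment exceeds $v_{(2)}$.
\end{proof}

\begin{theorem}
The supremum over $\ell$ and $n$ of the optimal competitive ratio of $\ell$-unit auctions against $\GT$ is $\lambda+1$. Moreover, for every $\beta<2$ and every $C$ there is a limited supply environment in which no truthful auction earns $\G(\vals)/\beta-C\,v_{(1)}$ on all $\vals$.
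\end{theorem}
\begin{proof}
Let $\mathcal F^{(2,k)}(\vals)=\max_{2\le j\le k}j\,v_{(j)}$. For $2\le\ell<n$, Lemma~\ref{le:units} gives $\GT\le\mathcal F^{(2,\ell)}+(\ell-2)v_{(\ell+1)}$. Chen, Gravin and Lu~\cite[Section~2]{CGL15} attain the right-hand side with ratio $\lambda_\ell+\frac{\ell-2}{\ell}<\lambda+1$. The case $\ell\ge n$ is that of digital goods, and for $\ell=1$ the Vickrey auction has ratio $1$.

For the lower bounds take $\ell$ units and $\ell+1$ bidders, one of whom has value $1$. First let the other values be independent with $\Prob[V\ge x]=1/x$ for $x\ge1$. Every truthful auction earns at most $\ell+1$ in expectation. For $2\le k\le\ell$ these values satisfy $\E[\mathcal F^{(2,k)}]=\ell\lambda_k$~\cite[Section~2]{CGL15}. By Lemma~\ref{le:units}, $\GT\ge\mathcal F^{(2,k)}+\ell-k$. The ratio is therefore at least $(\ell\lambda_k+\ell-k)/(\ell+1)$. Let $\ell\to\infty$ and then $k\to\infty$.

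Next let the other values be independently $b>1$ with probability $1/b$, and $1$ otherwise. The expected revenue is again at most $\ell+1$. Lemma~\ref{le:units} gives $\E[\G]\ge\ell(2-1/b)$, while $v_{(1)}\le b$. Choose $b$ with $2-1/b>\beta$ and let $\ell\to\infty$.
\end{proof}

\section{Downward-Closed environments}\label{sec:dc}

A \emph{minor} of an environment is obtained by deleting bidders and contracting feasible sets. Contracting $C\in\I$ leaves the bidders $i\notin C$ with $C+i\in\I$, and a set $S$ of them is feasible if $C\cup S\in\I$. A \emph{direct sum} places environments side by side on disjoint sets of bidders. Matroids are closed under these operations.

\begin{theorem}\label{th:dichotomy}
Let $\mathcal C$ be a class of environments closed under minors and direct sums. Let $\beta_{\mathcal C}(n)$ be the worst optimal competitive ratio against $\GT$ among its members with at most $n$ bidders. If every member of $\mathcal C$ is a matroid, then $\beta_{\mathcal C}(n)<6.55$. Otherwise,
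\[
\ln n-O(1)\le\beta_{\mathcal C}(n)\le\ln n+O(\sqrt{\ln n}).
\]
The lower bound holds even if the benchmark ranges only over regular priors.
\end{theorem}

The first case is Theorem~\ref{th:matroid}. The second follows from the next three lemmas. Let $\mathcal P$ be the environment on three bidders whose maximal feasible sets are $\{x\}$ and $\{y,z\}$. The first lemma is a standard fact.

\begin{lemma}
Every environment that is not a matroid has $\mathcal P$ as a minor.
\end{lemma}
\begin{proof}
Choose $I,J\in\I$ with $|I|<|J|$ such that no element of $J\setminus I$ can be added to $I$, and with $|I\setminus J|$ minimum. By downward closure there is some $x\in I\setminus J$. Minimality, applied first to $I-x$ and then to $I-x+y$, gives distinct $y,z\in J\setminus I$ with $I-x+y+z\in\I$. Contract $I-x$ and delete all bidders except $x,y,z$.
\end{proof}

We will need to realize given functions as virtual values. Let $\psi$ be continuous, strictly increasing and piecewise linear with finitely many pieces, with $\psi(0)<0$. For small $\eta>0$ we have $t-\eta\psi(t)>0$ for all $t\ge0$. The distribution with hazard rate $1/(t-\eta\psi(t))$ then has virtual value function $\eta\psi$. Thus a $\psi$-auction is optimal for a regular prior.

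\begin{lemma}\label{le:lower}
In the direct sum of $m\ge2$ copies of $\mathcal P$, every truthful auction has ratio at least $\ln m-1$ against $\GT$.
\end{lemma}
\begin{proof}
In copy $k$, give bidder $x$ a value $V_k\in[1,m]$. These values are independent, with $\Prob[V_k\ge t]=1/t$ on $[1,m]$, so $\E[V_k]=1+\ln m$. Give the other two bidders fixed values $y_k$ and $z_k$, where
\[
0<z_m<\dots<z_1<y_1<\dots<y_m\le\tfrac1{2m}.
\]
Every truthful auction earns at most $m+1$ in expectation.

Given the $V_k$, put $L=m^2+2m$ and define
\[
\psi(0)=-1,\qquad \psi(z_k)=L-km,\qquad \psi(y_k)=L+km+V_k-\tfrac1m,\qquad \psi(t)=2L+t\ \text{ for } t\ge\tfrac12 .
\]
Interpolate linearly in between. The function is strictly increasing, since $\psi(z_m)>0$, $|V_{k+1}-V_k|<m$ and $\psi(y_m)<2L$. Moreover $\psi(y_k)+\psi(z_k)=\psi(V_k-1/m)$. Hence in the $\psi$-auction bidder $x$ of copy $k$ wins and pays $V_k-1/m$. The cap affects only one payment, which is at most $m$. So
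\[
\E[\GT(\vals)]\ge m(1+\ln m)-1-m=m\ln m-1\ge(m+1)(\ln m-1).\qedhere
\]
\end{proof}

\begin{lemma}\label{le:upper}
Every environment admits a truthful auction with ratio $\ln n+O(\sqrt{\ln n})$ against $\GT$.
\end{lemma}
\begin{proof}
Let $S\in\I$ maximize $Z=\sum_{i\in S}\min(v_i,v_{(2)})$. Clearly $\GT(\vals)\le Z$. Sample each bidder independently with probability $\delta<1/2$, and let $a$ be the highest sampled bid, or $0$ if there is none. Put $p=a\,n^{-U}$ with $U$ uniform in $[0,1]$. Sell at price $p$ to a largest feasible set of unsampled bidders who bid at least $p$, breaking ties by a fixed order. This auction $\A$ is truthful.

Given the sample, each unsampled $i\in S$ contributes at least $(\min(v_i,a)-a/n)/\ln n$ to the expectation of $p\cdot|\{j\in S\text{ unsampled}:v_j\ge p\}|$. The latter is a lower bound on the revenue. Let $R$ be the number of bidders ranked before the first sampled one, with $R=n$ if the sample is empty. Then $\E[R+1]\le1/\delta$, and all but $R$ bidders have $v_i\le a$. If the highest bidder is unsampled, then $a\le v_{(2)}$, and $\ln n$ times the conditional revenue is at least
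\[
\sum_{i\in S\text{ unsampled}}\min(v_i,v_{(2)})-(R+1)\,v_{(2)} .
\]
A given bidder and the highest bidder are both unsampled with probability at least $1-2\delta$. Therefore
\[
(1-2\delta)\,Z\le\ln n\cdot\E[\A(\vals)]+v_{(2)}/\delta .
\]
Mixing $\A$ with the single-item Vickrey auction gives the ratio $(\ln n+1/\delta)/(1-2\delta)$. Take $\delta=1/(3\sqrt{\ln n})$.
\end{proof}

\section{Permutation environments}\label{sec:perm}

In Lemma~\ref{le:lower} the prior was chosen with knowledge of the roles. One may hope that random roles remove the obstruction. Let $\overline{\G}^{(2)}(\vals)$ be the supremum, over $\varphi$-auctions, of the capped revenue averaged over a uniformly random assignment of bidders to roles. Here $\varphi$ is chosen before the assignment.

\begin{theorem}
The worst optimal competitive ratio against $\overline{\G}^{(2)}$, over downward-closed permutation environments with at most $n$ bidders, is $\Theta(\log n)$. The lower bound holds even for regular priors.
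\end{theorem}
\begin{proof}
The upper bound is Lemma~\ref{le:upper}, applied to each assignment. For the lower bound let $n=4m^2$ with $m\ge2$, and fix a set $D$ of $2m$ roles. A set is feasible if it has at most $m$ elements or is contained in $D$. Give $m$ \emph{high} bidders the values $V_1,\dots,V_m$ from Lemma~\ref{le:lower}, and give all others the value $1/n$. For each assignment, every truthful auction earns at most $m+1$ in expectation.

Given the $V_k$, define $\psi(0)=-1$ and $\psi(t)=2m+t$ for $t\ge1/2$. Define $\psi(1/n)$ by
\[
2m\,\psi(1/n)=\sum_{k=1}^m\psi(V_k)-\frac1m ,
\]
and interpolate linearly. As $0<\psi(1/n)<2m$, the function is strictly increasing.

With probability at least $1-2m^2/n=1/2$, no high bidder has a role in $D$. In that case the high bidders form the unique optimal set, and they beat $D$ by exactly $1/m$. So high bidder $k$ pays $V_k-1/m$. As in Lemma~\ref{le:lower}, we get $\E[\overline{\G}^{(2)}(\vals)]\ge(m\ln m-1)/2$, and the ratio is at least $(\ln m-1)/2$.
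\end{proof}

In these environments the benchmark $\EFL$ is attainable within a constant factor~\cite{DHY15,CGL15}. So on some bid vectors it falls short of $\overline{\G}^{(2)}$ by a factor $\Omega(\log n)$. The constant ratios known for downward-closed environments thus depend on the change of benchmark; random roles alone would not give them.

\begin{thebibliography}{99}\small

\bibitem{BBHM08} M.-F. Balcan, A. Blum, J. Hartline, and Y. Mansour. Reducing mechanism design to algorithm design via machine learning. \emph{J. Comput. Syst. Sci.}, 2008.

\bibitem{BKX12} S. Bhattacharya, J. Kulkarni, and X. Xu. Constant-competitive prior-free auction with ordered bidders. arXiv:1212.3079, 2012.

\bibitem{Bru69} R. Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.}, 1969.

\bibitem{CGL14} N. Chen, N. Gravin, and P. Lu. Optimal competitive auctions. In \emph{STOC}, 2014.

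\bibitem{CGL15} N. Chen, N. Gravin, and P. Lu. Competitive analysis via benchmark decomposition. In \emph{EC}, 2015. arXiv:1411.2079.

\bibitem{DHY15} N. Devanur, J. Hartline, and Q. Yan. Envy freedom and prior-free mechanism design. \emph{J. Econ. Theory}, 2015.

\bibitem{FFHK05} U. Feige, A. Flaxman, J. Hartline, and R. Kleinberg. On the competitive ratio of the random sampling auction. In \emph{WINE}, 2005.

\bibitem{GH03} A. Goldberg and J. Hartline. Competitiveness via consensus. In \emph{SODA}, 2003.

\bibitem{GHKSW06} A. Goldberg, J. Hartline, A. Karlin, M. Saks, and A. Wright. Competitive auctions. \emph{Games Econ. Behav.}, 2006.

\bibitem{HR08} J. Hartline and T. Roughgarden. Optimal mechanism design and money burning. In \emph{STOC}, 2008.

\bibitem{HR09} J. Hartline and T. Roughgarden. Simple versus optimal mechanisms. In \emph{EC}, 2009.

\bibitem{HY11} J. Hartline and Q. Yan. Envy, truth, and profit. In \emph{EC}, 2011.

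\bibitem{KNP13} A. Karlin, C. T. Nguyen, and Y. Peres. Selling in exclusive markets: some observations on prior-free mechanism design. \emph{ACM Trans. Econ. Comput.}, 2013. doi:10.1145/2465769.2465772.

\bibitem{KLR12} E. Koutsoupias, S. Leonardi, and T. Roughgarden. Near-optimal multi-unit auctions with ordered bidders. arXiv:1212.2825, 2012.

\bibitem{LR12} S. Leonardi and T. Roughgarden. Prior-free auctions with ordered bidders. In \emph{STOC}, 2012.

\bibitem{MV08} S. Micali and P. Valiant. Resilient mechanisms for truly combinatorial auctions. Technical report, MIT CSAIL, 2008.

\bibitem{Mye81} R. Myerson. Optimal auction design. \emph{Math. Oper. Res.}, 1981.

\bibitem{Ron01} A. Ronen. On approximating optimal auctions. In \emph{EC}, 2001.

\bibitem{RS16} T. Roughgarden and O. Schrijvers. Ironing in the dark. In \emph{EC}, 2016.

\end{thebibliography}

\appendix

\section{Proof of identity~\eqref{eq:walk}}\label{app:walk}

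Let $\tau_h$ be the first time at which the simple symmetric random walk reaches height $h$. It is finite almost surely. We have $e(k)=\sum_{h>d}\Prob[\tau_h\le k]$, and $\tau_h\ge2$ for $h>d$. Therefore
\[
\sum_{k\ge2}\frac{e(k)-e(k-1)}{k-1}=\sum_{h>d}\E\Big[\frac1{\tau_h-1}\Big].
\]
The generating function of $\tau_h$ is $\E[z^{\tau_h}]=\big((1-\sqrt{1-z^2})/z\big)^h$. At $z=1/\cosh\theta$ it equals $\exp(-h\theta)$. With this substitution, for $h\ge2$,
\[
\E\Big[\frac1{\tau_h-1}\Big]=\int_0^1\frac{\E[z^{\tau_h}]}{z^2}\,dz=\int_0^\infty\exp(-h\theta)\sinh\theta\,d\theta=\frac12\Big(\frac1{h-1}-\frac1{h+1}\Big).
\]
The sum over $h>d$ telescopes to $\frac12\big(\frac1d+\frac1{d+1}\big)$. \qed

\end{document}
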